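\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\dd}{d\hspace*{-0.08em}\bar{}\hspace*{0.1em}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\OPG}{\operatorname{OPG}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ct}{{\mathfrak C_\theta}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Nonsmooth singular Green operators]{A direct proof of the spectral asymptotics for nonsmooth singular Green operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grubb proved the Weyl law $s_j(G)\sim c\,j^{-t/(n-1)}$ for selfadjoint nonnegative singular Green operators $G$ of order $-t<0$ and class $0$ with H\"older continuous symbols. We give a short proof that uses neither a symbolic calculus nor a previously known Weyl law. Two kernel estimates remove the low and the high tangential frequencies, and the traces of the powers of what remains are found by dominated convergence. Selfadjointness is not needed, and continuity replaces H\"older continuity.

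By a weighted energy estimate we also recover Grubb's asymptotic formulas for the boundary terms in resolvents of nonsmooth second-order problems.
\end{abstract}

\maketitle

\section*{Introduction}

Changing the boundary condition for an elliptic operator $A$ on a domain $\Omega\subset\R^n$ changes its inverse by a term that is concentrated near the boundary. The standard example is
\[
G=\widetilde A^{-1}-A_\gamma^{-1},\tag{i}
\]
where $\widetilde A$ is a Neumann-type realization and $A_\gamma$ the Dirichlet realization. Such terms belong to the singular Green operators of Boutet de Monvel \cite{B71}. When a singular Green operator has order $-t<0$ and class $0$, its $s$-numbers obey Weyl's law in dimension $n-1$:
\[
s_j(G)\,j^{t/(n-1)}\to c(g^0)^{t/(n-1)}\quad\text{for }j\to\infty,\tag{ii}
\]
with a constant determined by the principal symbol $g^0$. For smooth symbols this is due to Grubb \cite{G84}. The case (i) had been treated by Grubb \cite{G74} and Birman--Solomyak \cite{BS79}.

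The main theorem of Grubb \cite{G14} (Theorems 4.3 and 4.4 there) gives (ii) for symbols that are only H\"older continuous in the tangential variable, provided that $G$ is selfadjoint and nonnegative. The proof expands $G$ in Laguerre functions. It controls the terms by the nonsmooth calculus of Abels \cite{A05} and a boundedness theorem for operator-valued symbols, and it ends in the Weyl law for smooth pseudodifferential systems on the boundary. For pseudodifferential operators of negative order, that law goes back to Birman--Solomyak \cite{BS77}. It has received new proofs by Ponge \cite{P21}, \cite{P26}, and an operator-valued version by McDonald--Xiong--Zhang \cite{MXZ26}. These works build on the spectral theory of smooth elliptic operators and do not deal with boundary operators.

Here we prove (ii) directly from the integral kernel. To count the $s$-numbers above $h^t$, we cut the symbol into three parts, where
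\[
|\xi'|\lesssim\delta/h,\qquad \delta/h\lesssim|\xi'|\lesssim1/(\delta h),\qquad 1/(\delta h)\lesssim|\xi'|.\tag{iii}
\]
For small $\delta$, the first part has few $s$-numbers of size $h^t$, and the third has none. The kernel of the middle part has a limit when a neighborhood of a boundary point is magnified by $1/h$, and this determines the traces of its powers. The same computation serves for the half-space and for bounded domains, with or without selfadjointness.

The ingredients are classical. The computation of traces is the method of moments of Kac--Murdock--Szeg\H o \cite{KMS53}. Discarding terms of small norm or small rank is the perturbation principle of Birman and Solomyak; for its use with Toeplitz-like matrices, see Tilli \cite{T98}. Dyadic estimates in Schatten classes with exponent below $1$ are familiar from Hankel operators, see Peller \cite{Pe03}.

\smallskip
{\it Contents.} Section 1 contains the definitions and the facts on $s$-numbers that we use. Section 2 estimates the outer parts in (iii). Section 3 treats the middle part and completes the proof of the main result, Theorem 3.3. Section 4 is an application. It gives the asymptotics of the boundary terms in resolvents found in Sections 5 and 6 of \cite{G14}, without the nonsmooth resolvent construction of Abels--Grubb--Wood \cite{AGW14}.

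\section{Preliminaries}

\subsection{Notation and $s$-numbers}

Throughout, $n\ge2$, $m=n-1$ and $t>0$. We write $x=(x',x_n)$, $\ang x=(1+|x|^2)^{1/2}$ and $\dd\xi'=(2\pi)^{-m}d\xi'$. The Schwartz space is denoted $\mathcal S$.

For a compact operator $B$, let $N(\lambda;B)$ be the number of $s$-numbers $s_j(B)>\lambda$. Then $s_j(B)j^{t/m}\to c^{t/m}$ for $j\to\infty$ if and only if $\lambda^{m/t}N(\lambda;B)\to c$ for $\lambda\to0$. Ky Fan's inequality \cite{GK69} reads
\[
N(\lambda+\lambda';B+B')\le N(\lambda;B)+N(\lambda';B').\tag{1.1}
\]
For selfadjoint operators it also holds for $N_\pm(\lambda;B)$, the number of eigenvalues of $\pm B$ above $\lambda$. For $0<\theta\le1$ we set $\|B\|_\Ct^\theta=\sum_js_j(B)^\theta$. Then
\[
N(\lambda;B)\le\lambda^{-\theta}\|B\|_\Ct^\theta,\qquad
\Big\|\sum_kB_k\Big\|_\Ct^\theta\le\sum_k\|B_k\|_\Ct^\theta;\tag{1.2}
\]
for the second inequality see \cite{M67}. Finally, if $Q$ is a unit cube in $\R^k$, the $s$-numbers of the embedding $H^M(Q)\hookrightarrow L_2(Q)$ are $O(j^{-M/k})$, see e.g.\ \cite{BS67}.

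\begin{lemma}
Let $0<\theta\le1$, and let $M>k/\theta$ be an integer. If $B$ is a bounded operator in $L_2(\R^k_+)$ with kernel $K(x,y)$, then
\[
\|B\|_\Ct^\theta\le C\sum_Q\Big(\int_{\R^k_+}\|K(x,\cdot)\|^2_{H^M(Q)}\,dx\Big)^{\theta/2},
\]
where $Q$ runs through the unit lattice cubes in $\R^k_+$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $u\mapsto(B^*u)|_Q$ maps $L_2$ into $H^M(Q)$, with norm at most the square root of the integral. The $s$-numbers of $H^M(Q)\hookrightarrow L_2(Q)$ are in $\ell_\theta$. Now apply (1.2) to $B^*=\sum_Q1_QB^*$.
\end{proof}

\subsection{Symbols on the half-space}

\begin{definition}
A symbol-kernel of order $-t$ is a function $\tilde g(x',x_n,y_n,\xi')$ of $x',\xi'\in\R^m$ and $x_n,y_n\ge0$, measurable in $x'$ and smooth in the other variables, with the following two properties.

$1^\circ$ For all indices there is a constant $C$ such that
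\[
|x_n^l\partial_{x_n}^{l'}y_n^k\partial_{y_n}^{k'}\partial_{\xi'}^\alpha\tilde g|
\le C\ang{\xi'}^{1-t-l+l'-k+k'-|\alpha|}.\tag{1.3}
\]

$2^\circ$ For $h\to0$, the functions
\[
\tilde g^h(x',r,s,\xi')=h^{1-t}\tilde g(x',hr,hs,\xi'/h)\tag{1.4}
\]
converge locally uniformly on $\{\xi'\ne0\}$ to a continuous function $\tilde g^0$.
\end{definition}

The associated operator is defined for $u\in\mathcal S(\overline{\R}{}^n_+)$ by
\[
\OPG(\tilde g)u(x)=\int_{\R^m}e^{ix'\cdot\xi'}\int_0^\infty\tilde g(x',x_n,y_n,\xi')\,\hat u(\xi',y_n)\,dy_n\,\dd\xi',\tag{1.5}
\]
where $\hat u$ is the Fourier transform in $y'$. We shall see in Section 2 that it is bounded in $L_2(\R^n_+)$.

This includes the $C^\tau$-smooth polyhomogeneous singular Green operators of order $-t$ and class $0$ of \cite{A05} and \cite[Definition 3.2]{G14}, for any $\tau>0$. There (1.3) is required in the norm of $C^\tau(\R^m;L_2(\R_+\times\R_+))$, with an exponent smaller by one. Sobolev's inequality in the variables $\ang{\xi'}x_n$, $\ang{\xi'}y_n$ replaces $L_2$ by $L_\infty$ at the cost of a factor $\ang{\xi'}$. This gives $1^\circ$ and continuity in $x'$. Polyhomogeneity implies that for $|\xi'|\ge1$, $\tilde g$ is the sum of a continuous term that is invariant under the scaling (1.4) and a term of order $-t-1$. This gives $2^\circ$, with an error $O(h)$.

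Let $g^0(x',\xi')$, often written $g^0(x',\xi',D_n)$, be the operator in $L_2(\R_+)$ with kernel $\tilde g^0(x',r,s,\xi')$. For $|\xi'|=1$ these kernels form a bounded set in $\mathcal S$, by (1.3). Hence $\|g^0(x',\xi')\|_\Ct$ is bounded there for every $\theta$, by Lemma 1.1 with $k=1$. Moreover, (1.4) implies
\[
\tilde g^0(x',r,s,\lambda\xi')=\lambda^{1-t}\tilde g^0(x',\lambda r,\lambda s,\xi')\quad\text{for }\lambda>0.\tag{1.6}
\]
Thus $g^0(x',\lambda\xi')$ is unitarily equivalent to $\lambda^{-t}g^0(x',\xi')$.

\subsection{Operators on domains}

Let $\Omega$ be $\R^n_+$ or a bounded smooth open subset of $\R^n$. Denote its boundary by $\Sigma$, the surface measure by $dz$, and the distance from $x$ to $\Sigma$ by $d(x)$. As in \cite{G14}, operators on $\Omega$ are put together from operators on the half-space.

\begin{definition}
A singular Green operator of order $-t$ on $\Omega$ is a finite sum
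\[
G=\sum_{i=1}^{i_0}\psi_i\,F_i^*\OPG(\tilde g_i)(F_i^{-1})^*\,\psi_i'.\tag{1.7}
\]
Here $F_i$ is a diffeomorphism from a relatively open set $U_i\subset\overline\Omega$ onto a relatively open subset of $\overline{\R}{}^n_+$, and $F_i^*u=u\circ F_i$. The functions $\psi_i,\psi_i'$ are continuous with compact support in $U_i$, and $\tilde g_i$ is as in Definition {\rm 1.2}.
\end{definition}

The principal symbol is given by the usual transformation rule. At $z\in\Sigma$ we use orthonormal coordinates $X=(X',X_n)$, with the interior normal $\nu(z)$ as $X_n$-axis. If $z\in U_i$, then $F_i(z)=(z_i',0)$ and
\[
dF_i(z)X=(L_iX'+X_nv_i,\ \ell_iX_n),
\]
with $L_i$ invertible and $\ell_i>0$. Put $\eta_i={}^tL_i^{-1}\xi'$ and
\[
\tilde g^0_{(i)}(z,r,s,\xi')=\psi_i(z)\psi_i'(z)\,\ell_i\,e^{i(r-s)v_i\cdot\eta_i}\,\tilde g_i^0(z_i',\ell_ir,\ell_is,\eta_i).\tag{1.8}
\]
For $z\notin U_i$ put $\tilde g^0_{(i)}=0$. The operator $g^0_{(i)}(z,\xi')$ with kernel (1.8) is unitarily equivalent to $\psi_i(z)\psi_i'(z)g_i^0(z_i',\eta_i)$. The principal symbol of $G$ is $g^0=\sum_ig^0_{(i)}$, and its kernel again satisfies (1.6). We define
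\[
c(g^0)=\frac1{m(2\pi)^m}\int_\Sigma\int_{|\xi'|=1}\tr\big(|g^0(z,\xi')|^{m/t}\big)\,d\omega\,dz,\tag{1.9}
\]
where $|g^0|=(g^{0*}g^0)^{1/2}$. This number is finite by Section 1.2 and (1.2). Since each $s_j(g^0(z,\xi'))$ is homogeneous of degree $-t$ in $\xi'$, polar coordinates give
\[
\int_\Sigma\int_{\R^m}N(\lambda;g^0(z,\xi'))\,\dd\xi'\,dz=\lambda^{-m/t}c(g^0).\tag{1.10}
\]

\section{Estimates for low and high frequencies}

Let $\tilde g$ be as in Definition 1.2 and let $\chi\in C_0^\infty(\R^m)$. Replacing $\xi'$ by $\xi'/h$ in (1.5), we see that $P^\chi_h=\OPG(\chi(h\xi')\tilde g)$ has the kernel
\[
\begin{gathered}
h^{t-n}\,k^h\Big(x',\frac{x'-y'}h,\frac{x_n}h,\frac{y_n}h\Big),\quad\text{where}\\
k^h(x',w,r,s)=\int_{\R^m}e^{iw\cdot\xi'}\chi(\xi')\,\tilde g^h(x',r,s,\xi')\,\dd\xi'.
\end{gathered}\tag{2.1}
\]

\begin{lemma}
If $\chi$ vanishes near $0$, the functions $k^h(x',\cdot)$, for $x'\in\R^m$ and $0<h\le1$, form a bounded set in $\mathcal S(\R^m\times\overline\R_+\times\overline\R_+)$. For $h\to0$, $k^h$ converges locally uniformly to the continuous function $k^0$ defined from $\tilde g^0$. For general $\chi$, the boundedness holds for $\frac12\le h\le1$.
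\end{lemma}

\begin{proof}
In both cases $\ang{\xi'/h}$ is comparable to $1/h$ on the support of $\chi$. So all powers of $h$ cancel when (1.3) is applied to (1.4), and $\chi\tilde g^h(x',\cdot)$ is bounded in $\mathcal S$. The Fourier transformation in $\xi'$ preserves this. The convergence follows from Definition 1.2 $2^\circ$.
\end{proof}

Fix $\varphi\in C_0^\infty(\R^m)$ with $0\le\varphi\le1$ and $\varphi=1$ near $0$, and fix $\theta\in\,]0,1]$ with $t\theta<m$. For $G$ as in (1.7), let $G(h)$ be the operator obtained by replacing each $\tilde g_i$ by $\varphi(h\xi')\tilde g_i$.

\begin{proposition}
The operator $G$ is compact in $L_2(\Omega)$, and for $0<h\le1$,
\[
\|G-G(h)\|\le Ch^t,\qquad\|G(h)\|_\Ct^\theta\le Ch^{t\theta-m}.\tag{2.2}
\]
\end{proposition}

\begin{proof}
Let $P=\OPG(\tilde g)$, and let $1_R$ be the indicator function of $\{|x'|\le R\}$. The cutoff functions and coordinate changes in (1.7) are $L_2$-bounded. It therefore suffices to prove the first estimate for $P-P_h^\varphi$ and the second for $1_RP_h^\varphi$. We first show that in both cases of Lemma 2.1,
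\[
\|P_h^\chi\|\le Ch^t,\qquad\|1_RP_h^\chi\|_\Ct^\theta\le Ch^{t\theta-m}.\tag{2.3}
\]

After a unitary dilation, $P_h^\chi$ has the kernel
\[
K(x,y)=h^tk^h(hx',x'-y',x_n,y_n),
\]
and $1_R$ becomes $1_{R/h}$. Since $|K(x,y)|\le Ch^t\ang{x-y}^{-n-1}$, Schur's test gives the first estimate in (2.3). Let $d_Q$ be the distance from the unit cube $Q$ to the disk $\{|y'|\le R/h,\ y_n=0\}$. For $|x'|\le R/h$ and $y\in Q$ we have $|(x'-y',x_n,y_n)|\ge d_Q$. Hence, for all $M$ and $L$,
\[
\int_{|x'|\le R/h}\|K(x,\cdot)\|_{H^M(Q)}^2\,dx\le C_{M,L}\,h^{2t}\ang{d_Q}^{-L}.
\]
For $j\ge1$, at most $Ch^{-m}j^n$ cubes have $d_Q\le j$. So Lemma 1.1 gives the second estimate in (2.3), when $L$ is taken large.

Now take $\chi(\xi')=\varphi(\xi')-\varphi(2\xi')$, and choose the integer $J\ge0$ with $\frac12<2^Jh\le1$. Then
\[
P-P^\varphi_h=\sum_{j\ge1}P^\chi_{2^{-j}h},\qquad
P_h^\varphi=P^\varphi_{2^Jh}+\sum_{0\le j<J}P^\chi_{2^jh},
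\]
where the first series converges pointwise when applied to $u\in\mathcal S$. Inserting (2.3) and using (1.2), we get geometric series with ratios $2^{-t}$ and $2^{t\theta-m}$, both less than $1$. This proves that $P$ is bounded and that (2.2) holds. Compactness follows from (2.2).
\end{proof}

\section{Asymptotic estimates}

\subsection{The middle frequencies}

Fix $0<\delta<1$. Let $\chi(\xi')=\varphi(\delta\xi')-\varphi(\xi'/\delta)$; it vanishes near $0$, and $|\chi|\le1$. For $0<h\le\delta$ we set
\[
B_h=h^{-t}\big(G(\delta h)-G(h/\delta)\big),\qquad
b(z,\xi')=\sum_i\chi(\eta_i)\,g^0_{(i)}(z,\xi').\tag{3.1}
\]
The function $b$ has compact support and bounded Hilbert--Schmidt norm. Its kernel is denoted $\tilde b(z,r,s,\xi')$.

\begin{proposition}
The operators $B_h$ are uniformly bounded. If $W(B_h,B_h^*)$ is a product of $k\ge2$ factors, each equal to $B_h$ or $B_h^*$, then
\[
h^m\tr W(B_h,B_h^*)\to\int_\Sigma\int_{\R^m}\tr W(b,b^*)\,\dd\xi'\,dz\quad\text{for }h\to0.\tag{3.2}
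\]
\end{proposition}

\begin{proof}
By (2.1), the kernel of $B_h$ is $h^{-n}K_h(x,y)$, where
\[
K_h(x,y)=\sum_i\psi_i(x)\psi_i'(y)\,|\det dF_i(y)|\,
k_i^h\Big(\underline x',\frac{\underline x'-\underline y'}h,\frac{\underline x_n}h,\frac{\underline y_n}h\Big),
\]
with $\underline x=F_i(x)$ and $\underline y=F_i(y)$ in the $i$-th term. It is supported in a fixed compact set. On compact subsets of $U_i$ we have $|x-y|\le C|\underline x-\underline y|$ and $d(x)\le C\underline x_n$. Thus Lemma 2.1 gives
\[
|K_h(x,y)|\le C\ang{(x-y)/h}^{-n-1}\ang{d(x)/h}^{-2}\ang{d(y)/h}^{-2}.\tag{3.3}
\]
So the $B_h$ are Hilbert--Schmidt operators, uniformly bounded by Schur's test.

Let $z\in\Sigma$, and let $X,Y\in\R^n_+$ in the coordinates at $z$. If $z\notin U_i$, the $i$-th term of $K_h(z+hX,z+hY)$ vanishes for small $h$. Otherwise $F_i(z+hX)=F_i(z)+h\,dF_i(z)X+o(h)$, and by Lemma 2.1 that term converges to
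\[
\psi_i(z)\psi_i'(z)\,\ell_i|\det L_i|\,k_i^0\big(z_i',\,L_i(X'-Y')+(X_n-Y_n)v_i,\,\ell_iX_n,\,\ell_iY_n\big).
\]
Write the integration variable in $k^0_i$ as ${}^tL_i^{-1}\xi'$ and compare with (1.8). This gives
\[
K_h(z+hX,z+hY)\to\int_{\R^m}e^{i(X'-Y')\cdot\xi'}\,\tilde b(z,X_n,Y_n,\xi')\,\dd\xi'.\tag{3.4}
\]
Both (3.3) and (3.4) hold for $B_h^*$ too, with $b^*$ in place of $b$.

Let $h^{-n}K_h^{(1)},\dots,h^{-n}K_h^{(k)}$ be the kernels of the factors. Since these are Hilbert--Schmidt and $k\ge2$,
\[
\begin{gathered}
h^m\tr W(B_h,B_h^*)=\frac1h\int_\Omega I_h(x)\,dx,\quad\text{where}\\
I_h(x)=\int_{\Omega^{k-1}}K_h^{(1)}(x,x^2)K_h^{(2)}(x^2,x^3)\cdots K_h^{(k)}(x^k,x)\,\frac{dx^2}{h^n}\cdots\frac{dx^k}{h^n}.
\end{gathered}
\]
By (3.3), $|I_h(x)|\le C\ang{d(x)/h}^{-2}$. For $x=z+hr\nu(z)$, put $X^1=(0,r)$ and substitute $x^j=z+hX^j$. The integrand is then bounded by the integrable function $C\prod_{j<k}\ang{X^j-X^{j+1}}^{-n-1}$, and the indicator function of $(\Omega-z)/h$ converges a.e.\ to that of $\R^n_+$. By dominated convergence we may replace each factor by its limit (3.4). The integrations in the tangential variables are now convolutions, which correspond to products of the Fourier transforms. Hence
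\[
I_h(z+hr\nu(z))\to\int_{\R^m}\tilde w(z,r,r,\xi')\,\dd\xi',
\]
where $\tilde w$ is the kernel of $W(b,b^*)$.

The part of $\Omega$ outside a fixed collar of $\Sigma$ contributes $O(h)$ to $\frac1h\int I_h\,dx$. In the collar, $\frac1h\,dx=(1+O(hr))\,dr\,dz$, with a bounded factor, and $|I_h|\le C\ang r^{-2}$. A second application of dominated convergence gives (3.2), since $\int_0^\infty\tilde w(z,r,r,\xi')\,dr=\tr W(b,b^*)$.
\end{proof}

\begin{corollary}
Let $V_\delta(\lambda)=\int_\Sigma\int_{\R^m}N(\lambda;b)\,\dd\xi'\,dz$. For $0<\lambda_1<\lambda_2$,
\[
\limsup_{h\to0}h^mN(\lambda_2;B_h)\le V_\delta(\lambda_1),\qquad
\liminf_{h\to0}h^mN(\lambda_1;B_h)\ge V_\delta(\lambda_2).
\]
\end{corollary}

\begin{proof}
Let $f$ be continuous and nondecreasing, with $f(s)=0$ for $s\le\lambda_1^2$ and $f(s)=1$ for $s\ge\lambda_2^2$. Take a bounded interval $[0,s_0]$ containing the spectra of all $B_h^*B_h$ and $b^*b$. For $\eps>0$, the Weierstrass theorem applied to $f(s)/s$ gives a polynomial $P$ with $P(0)=0$ and $|f(s)-P(s)|\le\eps s$ on $[0,s_0]$. Apply (3.2) to $P(B_h^*B_h)\pm\eps B_h^*B_h$ and let $\eps\to0$. This gives
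\[
h^m\tr f(B_h^*B_h)\to\int_\Sigma\int_{\R^m}\tr f(b^*b)\,\dd\xi'\,dz.
\]
The assertion follows, since $N(\lambda_2;B)\le\tr f(B^*B)\le N(\lambda_1;B)$ for any compact $B$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}
Let $\Omega$ be $\R^n_+$ or a bounded smooth open set, and let $G$ be a singular Green operator of order $-t<0$ as in Definition {\rm 1.3}.

$1^\circ$ With $c(g^0)$ defined by {\rm(1.9)},
\[
s_j(G)\,j^{t/(n-1)}\to c(g^0)^{t/(n-1)}\quad\text{for }j\to\infty.\tag{3.5}
\]

$2^\circ$ If $G$ is selfadjoint, then so is $g^0$, and $\lambda^{m/t}N_\pm(\lambda;G)\to c(g^0_\pm)$ for $\lambda\to0$, where $g^0_\pm$ are the positive and negative parts of $g^0$. If $G\ge0$, then $g^0\ge0$. In that case {\rm(3.5)} holds for the eigenvalues of $G$, with $\tr\big((g^0)^{m/t}\big)$ as the integrand in {\rm(1.9)}.
\end{theorem}

\begin{proof}
$1^\circ$. We must show that $h^mN(1;h^{-t}G)\to c(g^0)$ for $h\to0$. Write
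\[
h^{-t}G=h^{-t}G(h/\delta)+B_h+h^{-t}\big(G-G(\delta h)\big),
\]
and let $0<\eps<\frac13$. By (2.2), the last term has norm at most $C\delta^t$, which is less than $\eps$ for small $\delta$. By (1.2) and (2.2), the first term satisfies
\[
h^mN\big(\eps;h^{-t}G(h/\delta)\big)\le C\eps^{-\theta}\delta^{m-t\theta}=:E.
\]
So (1.1) gives
\[
h^mN(1+2\eps;B_h)-E\le h^mN(1;h^{-t}G)\le h^mN(1-2\eps;B_h)+E.
\]
By Corollary 3.2, all limit points of the middle term for $h\to0$ lie between $V_\delta(1+3\eps)-E$ and $V_\delta(1-3\eps)+E$.

Let $\delta\to0$; then $E\to0$. For fixed $z$ and $\xi'\ne0$ we have $b=g^0$ when $\delta$ is small. Moreover $N(\lambda;b)\le\sum_iN(\lambda/i_0;g^0_{(i)})$, which is integrable by (1.10) applied to each term of (1.7). By dominated convergence and (1.10), $V_\delta(\lambda)\to\lambda^{-m/t}c(g^0)$. The limit points therefore lie between the two numbers $(1\pm3\eps)^{-m/t}c(g^0)$, and we let $\eps\to0$.

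$2^\circ$. Write $\re B=\frac12(B+B^*)$. Proposition 3.1 also gives the limits of $h^m\tr(\re B_h)^k$ for $k\ge2$. Approximating $f(s)/s^2$ by polynomials, where $f$ now rises from $0$ to $1$ on $[\lambda_1,\lambda_2]$, we get Corollary 3.2 for $N_+(\lambda;\re B_h)$ and $N_+(\lambda;\re b)$. The estimates (2.2) carry over to real parts, and $N_+(\lambda;\re b)\le2N(\lambda;b)$. So the proof of $1^\circ$ shows, for any $G$, that
\[
\lambda^{m/t}N_+(\lambda;\re G)\to c\big((\re g^0)_+\big)\quad\text{for }\lambda\to0.\tag{3.6}
\]
If $G=G^*$, then $\re(\pm iG)=0$. By (3.6) and the continuity of $g^0$, it follows that $g^0=g^{0*}$. Now apply (3.6) to $\pm G$. If $G\ge0$, we find $c(g^0_-)=0$, that is, $g^0\ge0$.
\end{proof}

\begin{remark}
Theorem 4.3 of \cite{G14} concerns $\psi\OPG(\tilde g)\psi\ge0$ on $\R^n_+$. This is the case of one term in (1.7), with $F_1$ the identity, and the principal symbol is then $\psi(x',0)^2g^0(x',\xi')$. Theorem 4.4 of \cite{G14} is the case where $\Omega$ is bounded and $G\ge0$.
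\end{remark}

\section{Boundary terms in resolvents}

As in \cite{G14}, we approximate a nonsmooth boundary problem by smooth ones; see also Rozenblum \cite{R23} for the Steklov problem. The error is controlled by a weighted energy estimate on a subspace defined by vanishing local means. The use of such subspaces goes back to \cite{BS67}, and a related combination with Caccioppoli's inequality occurs in Bebendorf--Hackbusch \cite{BH03}.

\subsection{A stability estimate}

Let $\Omega$ be bounded and smooth, let $q>n$, and let $\gamma_0u=u|_\Sigma$. On $H^1(\Omega)$ we consider the forms
\[
a(u,v)=\sum_{j,k=1}^n(a_{jk}\partial_ku,\partial_jv)+\Big(\sum_{j=1}^na_j\partial_ju+a_0u,v\Big)+\beta(\gamma_0u,\gamma_0v).\tag{4.1}
\]
Here $a_{jk},a_j\in L_\infty(\Omega)$, $a_0\in L_q(\Omega)$, and $\beta$ is any bounded sesquilinear form on $H^{1/2}(\Sigma)$. Let $|a|$ be the sum of the norms of these data. By the Sobolev and trace theorems, $|a(u,v)|\le C|a|\,\|u\|_{H^1}\|v\|_{H^1}$.

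We call $a$ coercive if $\re a(u,u)\ge c_0\|u\|^2_{H^1}$ with $c_0>0$. For $f\in L_2(\Omega)$, the Lax--Milgram lemma then gives $R_af\in H^1(\Omega)$ with $a(R_af,v)=(f,v)$ for all $v\in H^1(\Omega)$. Define $R^0_af$ in the same way with $H_0^1(\Omega)$ in place of $H^1(\Omega)$, and put $G_a=R_a-R_a^0$.

\begin{proposition}
Let $a$ and $a'$ be coercive forms of type {\rm(4.1)}. Then
\[
N\big(C|a-a'|h^2;\,G_a-G_{a'}\big)\le Ch^{-m}\quad\text{for }0<h\le1,\tag{4.2}
\]
where $C$ depends only on $\Omega$, $q$, a common coercivity constant, and a bound for $|a|$ and $|a'|$.
\end{proposition}

\begin{proof}
Let $\rho=h+d(x)$ and $[u]=\|\nabla u\|+\|u/\rho\|$, with $L_2$-norms. Let $w$ be $\rho$ or $1/\rho$. Then $|\nabla w|\le w/\rho$, and $w$ is constant on $\Sigma$. The terms with $a_0$ and $\beta$ therefore cancel in the following difference, and the product rule gives
\[
|a(w^{-1}u,wv)-a(u,v)|\le C|a|\big(\|u/\rho\|\,[v]+[u]\,\|v/\rho\|\big).\tag{4.3}
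\]
In particular, every form (4.1) satisfies
\[
|a(u,v)|\le C|a|\,[wu]\,[w^{-1}v].\tag{4.4}
\]

Cover $\overline\Omega$ by finitely many bi-Lipschitz images of $[0,1]^n$ in $\overline\Omega$, in such a way that $x_n\le Cd$ in the coordinates of each cube. Choose $J$ with $\frac12<2^Jh\le1$, and cut $[0,1]^n$ into layers at the heights $x_n=2^{-j}$, $1\le j\le J$. Divide each layer into cubes whose side is $\eps$ times its thickness, where $1/\eps$ is an integer. This gives at most $C\eps^{-n}h^{-m}$ cubes, and on each of them the side is at most $C\eps\rho$. Let $Z\subset H^1(\Omega)$ consist of the functions with mean zero on all these cubes. By Poincar\'e's inequality, $\|u/\rho\|\le C\eps\|\nabla u\|$ for $u\in Z$. We fix $\eps$, independently of $h$, so small that (4.3) and coercivity imply
\[
[wu]^2\le C|a(u,w^2u)|\quad\text{when }wu\in Z.\tag{4.5}
\]

Suppose that $R_af/\rho$, $R_a^0f/\rho$ and $\rho G_af$ lie in $Z$. These are at most $Ch^{-m}$ continuous linear conditions on $f$. For $u=R_af$ and for $u=R^0_af$, (4.5) gives
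\[
[u/\rho]^2\le C|(f,u/\rho^2)|\le C\|f\|\,[u/\rho].
\]
For $u=G_af$, we have $a(u,v)=0$ for all $v\in H_0^1(\Omega)$, in particular for $v=(\rho^2-h^2)u$. So (4.5) and (4.4) give
\[
[\rho u]^2\le Ch^2|a(u,u)|\le Ch^2[\rho u]\,[u/\rho].
\]
Together, these inequalities show that
\[
[R_af/\rho]+[R_a^0f/\rho]+h^{-2}[\rho G_af]\le C\|f\|\tag{4.6}
\]
on a closed subspace of codimension at most $Ch^{-m}$. The same holds for $a'$. It also holds for the adjoint form $a^*(u,v)=\overline{a(v,u)}$, which inherits (4.3)--(4.5).

Let $e=a'-a$. By the definitions, $((R_a-R_{a'})f,f')=e(R_{a'}f,R_{a^*}f')$, and similarly for $R^0$. Subtraction gives
\[
((G_a-G_{a'})f,f')=e(G_{a'}f,R_{a^*}f')+e(R_{a'}^0f,G_{a^*}f').
\]
By (4.4) and (4.6), this is bounded by $C|e|h^2\|f\|\,\|f'\|$ when $f$ and $f'$ lie in the respective subspaces. Hence $G_a-G_{a'}$ is the sum of an operator of norm at most $C|e|h^2$ and one of rank at most $Ch^{-m}$.
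\end{proof}

\subsection{Nonsmooth coefficients and boundaries}

Now let $\Omega$ be bounded with boundary of Besov class $B^{3/2}_{p,2}$, where $2m<p<\infty$. Then $\Sigma$ is $C^1$, and its normal $\nu$ is in $B^{1/2}_{p,2}(\Sigma)$. We use the following standard properties of $B^{1/2}_{p,2}$ on a compact $m$-dimensional manifold, cf.\ \cite{RS96}. It is an algebra embedded in $C^0$, it is preserved by composition with smooth functions and by $C^1$ changes of variables, and it acts boundedly on $H^{1/2}$ by multiplication. On a smooth manifold, $C^\infty$ is dense in it.

Let $a_{jk},a_j\in C(\overline\Omega)$ and $a_0\in L_q(\Omega)$, and let $A$ be the differential operator associated with (4.1), so that $R_a^0=A_\gamma^{-1}$. We consider two choices of $\beta$.

\smallskip
(N) Let $\beta(\phi,\phi')=(\sigma\cdot D_\Sigma\phi+\sigma_0\phi,\phi')_\Sigma$, where $iD_\Sigma$ is the tangential gradient and $\sigma=(\sigma_1,\dots,\sigma_n)$, with all $\sigma_j\in B^{1/2}_{p,2}(\Sigma)$. Assume that $a$ is coercive. Then $G_a$ is the resolvent difference (i).

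(E) Let the coefficients be defined on $\R^n$, bounded and uniformly continuous except for an additional term in $a_0$ from $L_q(\R^n)$. Assume that they give a coercive form on $H^1(\R^n)$. Let $Q$ be the inverse of $A$ on $\R^n$, and $Q_+$ its truncation to $\Omega$. Define $\beta(\phi,\phi')$ as the form of $A$ over $\R^n\setminus\overline\Omega$, evaluated on the exterior $H^1$-solution of $Au=0$ with trace $\phi$ and any $H^1$-extension of $\phi'$. Then $a$ is coercive and $R_a=Q_+$. So $-G_a=A_\gamma^{-1}-Q_+$ is the boundary term in the Dirichlet resolvent.

\smallskip
These cases contain the settings of Theorems 5.2~$2^\circ$ and 5.4 of \cite{G14}, and of their extension in Theorem 6.2 there. Indeed, $W^1_q(\Omega)\subset C(\overline\Omega)$, and $W^1_q(\Sigma)\subset B^{1/2}_{p,2}(\Sigma)$ when $p$ is close to $2m$, which is achieved by decreasing $p$.

Coercivity implies strong ellipticity. In the orthonormal coordinates at $z\in\Sigma$ we can therefore write, for $\xi'\ne0$,
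\[
\sum_{j,k}a_{jk}(z)\xi_j\xi_k=a_{nn}(\kappa^++i\xi_n)(\kappa^--i\xi_n),\qquad\re\kappa^\pm>0.
\]
Put $l^0=a_{nn}\kappa^++\sum_{k<n}(\sigma_k-ia_{nk})\xi_k$ in case (N), and $l^0=a_{nn}(\kappa^++\kappa^-)$ in case (E).

We quote what the classical theory gives when $\Omega$ and all coefficients are smooth, with bounded derivatives (\cite{B71}, \cite{G96}). Coercivity then implies $\re l^0\ge c_0|\xi'|$, so the boundary problems are elliptic, and $G_a$ is a smooth polyhomogeneous singular Green operator of order $-2$ and class $0$. Its principal symbol is the difference of the solution operators for the two half-line problems with principal coefficients frozen at $z$. This is the operator of rank one with kernel
\[
\tilde g^0(z,r,s,\xi')=e^{-\kappa^+r-\kappa^-s}/l^0,\quad\text{so that}\quad
\|g^0\|^{-2}=4|l^0|^2\re\kappa^+\re\kappa^-.\tag{4.7}
\]
For nonsmooth data we define $g^0$ by (4.7).

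\begin{theorem}
In the cases {\rm(N)} and {\rm(E)}, $s_j(G_a)\,j^{2/(n-1)}\to c(g^0)^{2/(n-1)}$ for $j\to\infty$, where
\[
c(g^0)=\frac1{m(2\pi)^m}\int_\Sigma\int_{|\xi'|=1}\big(4|l^0|^2\re\kappa^+\re\kappa^-\big)^{-m/4}\,d\omega\,dz.
\]
\end{theorem}

\begin{proof}
First let $\Omega$ be smooth. We show more generally that for $\zeta\in C(\overline\Omega)$,
\[
\lambda^{m/2}N(\lambda;\zeta G_a\zeta)\to c(\zeta^2g^0)\quad\text{for }\lambda\to0.\tag{4.8}
\]
Approximate the coefficients by smooth ones in their respective norms. The resulting forms $a'$ satisfy $|a-a'|\to0$. For $\beta$ this follows in case (N) from the multiplier property above. In case (E) it follows since the solution operator of a coercive problem depends continuously on the form. In particular, the $a'$ are eventually uniformly coercive.

By Theorem 3.3, (4.8) holds for each $a'$. The constants converge to $c(\zeta^2g^0)$, because $\kappa^\pm$ and $l^0$ converge uniformly for $|\xi'|=1$, with real parts bounded away from $0$. The difference $D=\zeta(G_a-G_{a'})\zeta$ satisfies
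\[
\limsup_{\lambda\to0}\lambda^{m/2}N(\lambda;D)\le C|a-a'|^{m/2},
\]
by (4.2). By (1.1), $N(\lambda;\zeta G_a\zeta)$ lies between the two numbers $N((1\pm\eps)\lambda;\zeta G_{a'}\zeta)\mp N(\eps\lambda;D)$. We obtain (4.8) by letting first $\lambda\to0$, then $a'\to a$, and then $\eps\to0$.

For general $\Omega$, choose a smooth vector field transversal to $\Sigma$, and mollify a $C^1$ defining function to get a nearby smooth domain $\Omega_1$ with boundary $\Sigma_1$. The flow of the field gives smooth coordinates $(y,s)\in\Sigma_1\times\,]-s_0,s_0[$ near $\Sigma$, with $s_0$ independent of the mollification. In these coordinates $\Sigma$ is a $C^1$ graph $s=f(y)$, with $\sup|f|$ as small as we please. Let $\phi\in C_0^\infty(\,]-s_0,s_0[\,)$ equal $1$ near $0$. For small $\sup|f|$, the map $F(y,s)=(y,s-\phi(s)f(y))$, extended by the identity, is a $C^1$-diffeomorphism of $\R^n$ with $F(\Omega)=\Omega_1$. On $\Sigma$ it agrees with the smooth projection $\pi(y,s)=y$.

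The substitution $F$ carries $a$ into a coercive form $\underline a$ on $\Omega_1$ of the same type, (N) or (E). Only the regularity of the new $\sigma_j$ needs a comment. They arise from the old ones by tangential projection, application of $d\pi$, and division by the Jacobian of $\pi|_\Sigma$. As functions on $\Sigma$, they are therefore linear combinations of the old $\sigma_j$ with coefficients that are smooth functions of $(z,\nu(z))$. Hence they lie in $B^{1/2}_{p,2}$.

Let $\zeta=|\det dF^{-1}|^{1/2}$. The unitary map $u\mapsto\zeta\cdot(u\circ F^{-1})$ transforms $G_a$ into $\zeta G_{\underline a}\zeta$, to which (4.8) applies. The frozen problems at $z$ and $F(z)$ correspond to each other under the linear map $dF(z)$. Thus the symbol $g^0(z,\xi')$ for $a$ and the symbol $\zeta^2\underline g^0(F(z),\eta)$ for $\underline a$ are related as in (1.8), and so are unitarily equivalent. The map $(z,\xi')\mapsto(F(z),\eta)$ preserves the measure $dz\,d\xi'$. By (1.10), $c(\zeta^2\underline g^0)=c(g^0)$, which completes the proof.
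\end{proof}

\end{document}
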